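\documentclass[10pt,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{babel}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{The infinite-volume limit of frozen percolation on the binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider frozen percolation on a ball of the binary tree, where a cluster stops growing when it reaches the boundary. We prove that, as the radius grows, this process converges to Aldous' process, in which clusters stop growing when they become infinite. Convergence also holds on Galton--Watson trees.

More generally, the iterates of the recursive distributional equation of frozen percolation converge to Aldous' solution whenever the initial law satisfies a Szeg\H{o}-type condition. They converge to it on average exactly when the support of the initial law contains $[1/2,1]$. The averaging cannot be dropped: for a generic initial law, the iterates have no limit.
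\end{abstract}

\section{Introduction and statement of results}

Frozen percolation, due to Aldous \cite{Aldous}, is the following growth process on a graph. The edges carry independent clocks $\tau_e$, uniformly distributed on $[0,1]$, and are initially closed. The edge $e$ opens at time $\tau_e$, unless one of its endpoints belongs to an infinite open cluster by then. It is not obvious that this rule can be obeyed. Benjamini and Schramm observed that on $\mathbb{Z}^2$ it cannot (see \cite{BT}), and the case of $\mathbb{Z}^d$, $d\geq3$, is open \cite{RSY}. Aldous constructed the process on the binary tree $\mathbb{T}$, in which all degrees are equal to three.

The usual way to give a meaning to such a rule is to apply it in a large ball, with the boundary playing the part of infinity, and to let the radius grow. Aldous' construction is of a different kind: it starts from an explicit fixed point of a map $\Phi$ acting on probability measures. The process in a ball is described by the iterates of $\Phi$, and to our knowledge it has remained open whether they converge to this fixed point. The standard arguments do not apply. The map $\Phi$ is not monotone. It has uncountably many fixed points, and only one of them produces frozen percolation. Moreover, the resulting process is not a function of the clocks. The last two facts are proved by R\'ath, Swart and Terpai \cite{RST}.

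The closest earlier result is that of van den Berg, Kiss and Nolin \cite{BKN}. They freeze clusters of the infinite tree at size $N$, and recover Aldous' process as $N\to\infty$. In that setting all subtrees look alike, and the problem reduces to a single differential equation. In a ball, the law of a subtree depends on its height. We prove that convergence holds nevertheless. We also show that it is a delicate property, which a generic change in the law of the clocks at the boundary destroys.

We first recall Aldous' construction. Let $I=[0,1]\cup\{\infty\}$. For $t\in[0,1]$ and $x\in I$, put $\gamma(t,x)=x$ if $x>t$, and $\gamma(t,x)=\infty$ otherwise. If $\mu$ is a law on $I$, we write $\Phi\mu$ for the law of $\gamma(\tau,X'\wedge X'')$, where $\tau$ is uniform on $[0,1]$, $X'$ and $X''$ have law $\mu$, and the three variables are independent. The law $\nu$ given by
\[
\nu\big((t,\infty]\big)=G_\infty(t):=\min\Big(1,\frac1{2t}\Big),\qquad t\in[0,1],
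\]
satisfies $\Phi\nu=\nu$. Hence the clocks can be coupled with variables $X_e$, indexed by the directed edges of $\mathbb{T}$, with two properties. First, for each finite subtree, the $X_e$ on the edges pointing out of it are independent with law $\nu$, and independent of the clocks inside it. Second,
\begin{equation}\label{eq:rec}
X_e=\gamma(\tau_e,X_{e'}\wedge X_{e''})
\end{equation}
whenever $e=(u,v)$ and $e',e''$ are the two edges leaving $v$ which do not lead to $u$. Set
\begin{equation}\label{eq:Z}
Z_v=\min\{X_e: e\text{ leaves }v\},\qquad\text{and let $uv$ open at time $\tau_{uv}$ if }\tau_{uv}<Z_u\wedge Z_v.
\end{equation}
Aldous \cite{Aldous} showed that, almost surely, the cluster of $v$ is infinite at time $t$ if and only if $t\geq Z_v$. This is therefore a frozen percolation process, and $Z_v$ is the freezing time of $v$. We denote its law by $\mathbb{P}_\infty$.

Now fix a vertex $o$, and let $B_n$ be the ball of radius $n$ around it. A \emph{boundary edge} is an edge containing a leaf of $B_n$. We call an open cluster of $B_n$, and each of its vertices, \emph{frozen} when the cluster contains a boundary edge. An edge $e$ of $B_n$ opens at time $\tau_e$ unless one of its endpoints is frozen by then. We write $\mathbb{P}_n$ for the law of this process, $Z_v\in I$ for the time at which $v$ freezes, and $\mathcal{C}_t$ for the cluster of $o$ at time $t$.

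\begin{thm}\label{thm:main}
Fix $r\geq1$. Consider the clocks of the edges of $B_r$, the freezing times of its vertices, and the set of its edges which eventually open. As $n\to\infty$, their joint law under $\mathbb{P}_n$ converges weakly to their joint law under $\mathbb{P}_\infty$. In particular, for $t\in[1/2,1]$,
\begin{equation}\label{eq:cor}
\lim_{n\to\infty}\mathbb{P}_n(Z_o\leq t)=1-\frac1{(2t)^3}
\qquad\text{and}\qquad
\lim_{k\to\infty}\lim_{n\to\infty}\mathbb{P}_n\big(|\mathcal{C}_t|\geq k,\ Z_o>t\big)=0 .
\end{equation}
\end{thm}

We deduce Theorem \ref{thm:main} from a result on the domain of attraction of $\nu$, applied to the uniform law on $[0,1]$. For a law $\mu$ on $I$, let $\mu_n=\Phi^n\mu$ and $G_n(t)=\mu_n((t,\infty])$. We write $\|\cdot\|$ for the supremum norm on $[0,1]$.

\begin{thm}\label{thm:szego}
Let $\mu$ be a law on $I$, and let $f$ be the density of its absolutely continuous part.
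\begin{enumerate}
\item[(i)] If $\int_{1/2}^b\log f(t)\,dt>-\infty$ for all $b\in(1/2,1)$, then $\|G_n-G_\infty\|\to0$. Moreover, for each such $b$,
\[
\sum_{n\geq0}\int_{1/2}^b(G_n-G_\infty)^2\,dt<\infty .
\]
\item[(ii)] We have $\frac1n\sum_{k<n}\|G_k-G_\infty\|\to0$ if and only if the support of $\mu$ contains $[1/2,1]$.
\end{enumerate}
\end{thm}

One might expect that the support condition alone gives convergence, at least in the absence of atoms. This is false. Note that $\nu(\{\infty\})=1/2$.

\begin{thm}\label{thm:generic}
For all $\mu$ in a dense $G_\delta$ set of laws on $I$, in the weak topology,
\[
\limsup_{n\to\infty}\mu_n(\{\infty\})\geq\frac34 .
\]
In particular, there are laws with full support and with no atom in $[0,1]$ for which $\mu_n$ does not converge.
\end{thm}

The positive results are not special to $\mathbb{T}$. Consider a Galton--Watson tree with root $o$ and offspring generating function $g$. Let $B_n$ consist of the generations $0,\dots,n$, the boundary edges being those which reach generation $n$. In the definition of $\Phi$, take the minimum over a random number of variables, with generating function $g$. Put $p=1/g'(1)$, let $G_\infty=1$ on $[0,p]$, and define $G_\infty$ on $[p,1]$ by $t\,g'(G_\infty(t))=1$.

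\begin{thm}\label{thm:GW}
Suppose that the offspring law has mean larger than one and a finite third moment. Then Theorem \ref{thm:szego} holds with $p$ in place of $1/2$. Moreover, for each $r$, the joint law under $\mathbb{P}_n$ of $B_r$ and of the variables in Theorem \ref{thm:main} converges weakly, and $\mathbb{P}_n(Z_o\leq t)\to1-g(G_\infty(t))$ for all $t\in[0,1]$.
\end{thm}

\begin{rem}
A law $\mu$ without atoms in $[0,1]$ can be viewed as a boundary condition: give the clocks of the boundary edges the law $\mu$, a clock equal to $\infty$ being one that never rings. The probability that $o$ freezes is then $1-\mu_{n-1}(\{\infty\})^3$. It tends to $7/8$ under the assumption of Theorem \ref{thm:szego}(i), and it has no limit for generic $\mu$.
\end{rem}

\begin{rem}
Our criterion for convergence on average is necessary and sufficient, but the one for convergence is only shown to be sufficient. For instance, we do not know whether it is enough that $f>0$ almost everywhere on $[1/2,1]$.
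\end{rem}

Recursive distributional equations, including the present one, are surveyed in \cite{AB}, and its atomic solutions are studied in \cite{RSS}. The iteration of $\Phi$ is a discrete-time relative of the competition--colonization model of ecology \cite{Tilman,KLDP}, with one species for each $t$. The functional behind Theorem \ref{thm:szego} is a weighted form of Volterra's Lyapunov function for Lotka--Volterra systems (see \cite{Goh}). The way in which a logarithmic integral controls a sum of squares is familiar from Szeg\H{o}'s theorem on orthogonal polynomials \cite{Simon}. For Theorem \ref{thm:generic} we follow exponentially small masses through their piecewise linear logarithms, a device which is common in population genetics (see for example \cite{DM}).

Section \ref{sec:conv} contains the proofs of Theorems \ref{thm:main} and \ref{thm:szego}. After relating the process in a ball to $\Phi$ in Section \ref{sub:setting}, we show in Section \ref{sub:step} that any deviation from $\nu$ forces the logarithm of the density to grow on average. Section \ref{sub:bounds} limits this growth, and Sections \ref{sub:conv} and \ref{sub:end} draw the conclusions. In Section \ref{sec:generic} we prove Theorem \ref{thm:generic}, by constructing orbits along which the spacing between the atoms carrying the mass doubles repeatedly. Section \ref{sec:GW} gives the modifications needed for Theorem \ref{thm:GW}.

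\section{Proof of Theorems \ref{thm:main} and \ref{thm:szego}}\label{sec:conv}

\subsection{Setting}\label{sub:setting}

Let $e=(u,v)$ be a directed edge of $B_n$ such that $u$ is not a leaf. Let $B_e$ be the tree formed by $e$ and the part of $B_n$ on the side of $v$. We run the process on $B_e$, with the same clocks, and with those boundary edges of $B_n$ which it contains. Under $\mathbb{P}_n$, we let $X_e$ denote the freezing time of $u$ in this process.

\begin{lem}\label{lem:finite}
Almost surely under $\mathbb{P}_n$, we have $X_e=\tau_e$ if $e$ points to a leaf, and \eqref{eq:rec} holds otherwise. The relations \eqref{eq:Z} hold for all vertices other than leaves, and all edges other than boundary edges.
\end{lem}

\begin{proof}
Let $H$ be either $B_n$ or one of the trees $B_e$, and let $v$ be a vertex of $H$ which is not a leaf of $B_n$. Split $H$ at $v$ into branches, one for each edge at $v$, and run the process separately on each branch. As long as $v$ is frozen in no branch, the union of the clusters of $v$ in the branches contains no boundary edge, so that gluing the branches freezes no further vertex. By induction over the successive rings, the process on $H$ agrees with the branch processes up to and including the first time at which $v$ freezes in a branch. This time is therefore the freezing time of $v$ in $H$.

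Taking $H=B_n$ gives the formula for $Z_v$. The second part of \eqref{eq:Z} is the rule of the process, since a finite freezing time is always the clock of a boundary edge.

Now take $H=B_e$ with $e=(u,v)$. If $v$ is a leaf, clearly $X_e=\tau_e$. Otherwise the branches at $v$ are $B_{e'}$, $B_{e''}$ and the single edge $e$, which is not a boundary edge. Thus $v$ freezes at time $X_{e'}\wedge X_{e''}$. If $\tau_e$ is smaller than this time, then $e$ opens and $u$ freezes together with $v$. If not, $u$ stays isolated. This is \eqref{eq:rec}.
\end{proof}

Next we write $\Phi$ explicitly. Let $\mu$ be a law on $I$, and $G(t)=\mu((t,\infty])$. The minimum $X'\wedge X''$ has tail $G^2$, and a finite value $t$ is retained by $\gamma$ with probability $t$. Hence, on $[0,1]$,
\begin{equation}\label{eq:Phi}
\Phi\mu(dt)=-t\,d(G^2)(t)=t\big(G(t-)+G(t)\big)\,\mu(dt).
\end{equation}
Two consequences are immediate:
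\begin{equation}\label{eq:easy}
\Phi\mu([0,b])\leq b\quad\text{for }b\leq1,
\qquad\quad
\Phi\mu\big([0,\tfrac12]\big)\leq\mu\big([0,\tfrac12]\big)-\tfrac12\,\mu\big([0,\tfrac12]\big)^2 .
\end{equation}
The second one shows that, for every initial law,
\begin{equation}\label{eq:sub}
\mu_n\big([0,\tfrac12]\big)\to0\qquad\text{as }n\to\infty .
\end{equation}

\subsection{An inequality for one step of the iteration}\label{sub:step}

We begin with an informal explanation. Suppose that $\mu$ has a density $f$, and let $f_\infty(t)=1/(2t^2)$ be the density of $\nu$ on $[1/2,1]$. For any positive weight $w$, the functional
\[
\int w\,(f-f_\infty\log f)\,dt
\]
is smallest at $f=f_\infty$. By \eqref{eq:Phi}, one step multiplies $f$ by $2tG(t)$, so the increment of the functional can be written in terms of $G$ alone. After an integration by parts, it consists of a nonnegative term proportional to $w$ and a square multiplied by $w'$, both of second order in $G-G_\infty$. If $w$ decreases fast enough, the second term wins. The next lemma makes this precise, for arbitrary laws.

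Fix $b\in(1/2,1)$ and $\kappa\in(0,1)$, and set $a=2+2/\kappa$. Define $w$ on $I$ by $w(t)=\max(t,1/2)^{-a}$ for $t\leq b$, and $w(t)=0$ for $t>b$.

\begin{lem}\label{lem:step}
If $\mu$ is a law on $I$ with $G(b)\geq\kappa$, then
\[
\int w\,d(\Phi\mu)-\int w\,d\mu+\int_{1/2}^b(G-G_\infty)^2\,dt\ \leq\ \int_{1/2}^b w(t)\log\big(2tG(t)\big)\,\nu(dt).
\]
\end{lem}

\begin{proof}
For $t\in[1/2,b]$, put $q(t)=2tG(t)\geq\kappa$ and
\[
R(t)=tG(t)^2-G(t)+\frac1{4t}=\frac{(q(t)-1)^2}{4t}\geq0 .
\]
The function $R$ is right-continuous and of bounded variation. By \eqref{eq:Phi}, we have the identity of measures on $(1/2,b]$
\[
\Phi\mu-\mu=\frac{q^2-1}{4t^2}\,dt-dR .
\]
We integrate $w$ against it. Since $w'=-aw/t$, an integration by parts gives
\[
\int_{(1/2,b]}w\,d(\Phi\mu-\mu)=2^aR(\tfrac12)-w(b)R(b)+\int_{1/2}^b\frac{w}{4t^2}\Big[q^2-1-a(q-1)^2\Big]dt .
\]
We have $R(\frac12)=\frac12\mu([0,\frac12])^2$. So by \eqref{eq:easy}, the integral of $w$ against $\Phi\mu-\mu$ over $[0,1/2]$ is at most $-2^aR(\frac12)$. Therefore
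\begin{equation}\label{eq:parts}
\int w\,d(\Phi\mu-\mu)\leq\int_{1/2}^b\frac{w}{4t^2}\Big[q^2-1-a(q-1)^2\Big]dt .
\end{equation}
From $\log q\geq1-1/q$ we get $q-1-\log q\leq(q-1)^2/\kappa$, and hence
\[
q^2-1-a(q-1)^2=2(q-1)-\Big(1+\frac2\kappa\Big)(q-1)^2\leq2\log q-(q-1)^2 .
\]
Substitute this into \eqref{eq:parts}. The lemma follows, because on $[1/2,b]$ we have $\nu(dt)=dt/(2t^2)$, $w\geq1$ and $(q-1)^2/(4t^2)=(G-G_\infty)^2$.
\end{proof}

\subsection{Bounds on the accumulated error}\label{sub:bounds}

In this subsection we assume that the support of $\mu$ contains $[1/2,1]$. The hypothesis of Theorem \ref{thm:szego}(i) implies this. For $b\in(1/2,1)$, let
\[
E_n(b)=\sum_{k<n}\int_{1/2}^b(G_k-G_\infty)^2\,dt .
\]

\begin{lem}\label{lem:sum}
We have $E_n(b)=o(n)$. If $\int_{1/2}^b\log f\,dt>-\infty$, then $E_n(b)$ is bounded.
\end{lem}

\begin{proof}
By \eqref{eq:easy}, $G_k(b)\geq\kappa:=\min(G_0(b),1-b)>0$ for all $k$. Summing Lemma \ref{lem:step} over $\mu_0,\dots,\mu_{n-1}$, and using $0\leq w\leq2^a$, we obtain
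\begin{equation}\label{eq:sum}
E_n(b)\leq2^a+\int_{1/2}^b w\,v_n\,d\nu,\qquad\text{where }v_n(t)=\sum_{k<n}\log\big(2tG_k(t)\big).
\end{equation}

Let $f_n$ be the density of the absolutely continuous part of $\mu_n$. By \eqref{eq:Phi}, $f_n=e^{v_n}f$ almost everywhere. If $\log f$ is integrable on $[1/2,b]$, then almost everywhere on this interval
\[
v_n=\log f_n-\log f\leq f_n+|\log f| .
\]
Since $\int f_n\,dt\leq1$ and $\nu$ has a bounded density on $[1/2,b]$, the right-hand side of \eqref{eq:sum} is bounded above. This proves the second statement.

For the first one, fix a small $\delta>0$. If $t\leq1/2+\delta$, then $v_n(t)\leq2\delta n$. If $t\in[1/2+\delta,b]$ and $s\in(t-\delta,t)$, then
\[
s\big(G_k(s-)+G_k(s)\big)\geq(1-2\delta)\,2tG_k(t),
\]
so that, by \eqref{eq:Phi},
\[
1\geq\mu_n\big((t-\delta,t)\big)\geq(1-2\delta)^n\,e^{v_n(t)}\,\mu\big((t-\delta,t)\big).
\]
Each of the intervals $(t-\delta,t)$ contains one of finitely many fixed open subintervals of $[1/2,1]$, so their $\mu$-measures are bounded away from zero. As $\delta$ is arbitrary, it follows that $\limsup_n n^{-1}\sup_{[1/2,b]}v_n\leq0$. Now \eqref{eq:sum} gives $E_n(b)=o(n)$.
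\end{proof}

\subsection{Convergence to $G_\infty$}\label{sub:conv}

\begin{proof}[Proof of Theorem \ref{thm:szego}]
If $\mu$ vanishes on a nonempty open subinterval of $[1/2,1]$, then so does every $\mu_n$, by \eqref{eq:Phi}. In that case $\|G_n-G_\infty\|$ is bounded away from zero. This is the ``only if'' part of (ii). From now on we assume the support condition. The last assertion of (i) is contained in Lemma \ref{lem:sum}.

Let $\varepsilon_n=\int_0^1|G_n^2-G_\infty^2|\,dt$. We split this integral at $1/2$ and at $b$, and use \eqref{eq:sub}, Lemma \ref{lem:sum} and the trivial bound $1-b$ for the three parts. Letting $b\to1$, we see that $\frac1n\sum_{k<n}\varepsilon_k\to0$, and that $\varepsilon_n\to0$ under the hypothesis of (i).

It remains to rule out an accumulation of mass near $t=1$. Let $y_n=G_n(1)$. By \eqref{eq:Phi} and an integration by parts, $y_{n+1}=1+y_n^2-\int_0^1G_n^2\,dt$. Since $\int_0^1G_\infty^2\,dt=3/4$, this yields
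\begin{equation}\label{eq:y}
\big|y_{n+1}-y_n^2-\tfrac14\big|\leq\varepsilon_n .
\end{equation}
If $\varepsilon_n\to0$, then both $\liminf y_n$ and $\limsup y_n$ solve $y=y^2+1/4$, because the right-hand side is continuous and increasing on $[0,1]$. Hence $y_n\to1/2$. In general, \eqref{eq:y} gives $(y_n-\frac12)^2\leq y_{n+1}-y_n+\varepsilon_n$, and so $\frac1n\sum_{k<n}(y_k-\frac12)^2\to0$.

Finally, the $G_n$ are nonincreasing and at most $1$, while $G_\infty$ is continuous, with $G_\infty(0)=1$ and $G_\infty(1)=1/2$. Thus for each $\eta>0$ there is $\eta'>0$ such that $\varepsilon_n+|y_n-\frac12|<\eta'$ implies $\|G_n-G_\infty\|<\eta$. Both (i) and (ii) follow.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}\label{sub:end}

Let $\mu$ be the uniform law on $[0,1]$, and let $n>r$. By Lemma \ref{lem:finite}, under $\mathbb{P}_n$ the variables $X_e$ on the edges pointing out of $B_r$ are independent with law $\mu_{n-r-1}$, and independent of the clocks in $B_r$. By Theorem \ref{thm:szego}(i), this law converges weakly to $\nu$.

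Under both $\mathbb{P}_n$ and $\mathbb{P}_\infty$, the freezing times and the open edges in $B_r$ are computed from these $X_e$ and these clocks by \eqref{eq:rec} and \eqref{eq:Z}. The map so defined is continuous at every point where none of the $X_e$ equals one of the clocks, which is a set of full $\mathbb{P}_\infty$-measure. The continuous mapping theorem gives the convergence.

The first limit in \eqref{eq:cor} is $1-G_\infty(t)^3$. The event $\{|\mathcal{C}_t|\geq k,\ Z_o>t\}$ is a continuity set determined by the variables in $B_k$, so its probability converges to its $\mathbb{P}_\infty$-probability. As $k\to\infty$, the latter decreases to $\mathbb{P}_\infty(|\mathcal{C}_t|=\infty,\ Z_o>t)=0$. \qed

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

\subsection{The evolution of a single atom}

We describe a point $t\in(1/2,1)$ by its \emph{position} $z=1-1/(2t)\in(0,1/2)$. Let $x(n)=\mu_n(\{t\})$ and $S(n)=\mu_n([0,t))$. Then \eqref{eq:Phi} reads
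\begin{equation}\label{eq:atom}
x(n+1)=x(n)\,\frac{1-S(n)-x(n)/2}{1-z}.
\end{equation}
If $S(n)$ is held at a value $S<z$, the atom approaches the mass $2(z-S)$. The mass of $[0,t]$ then approaches $2z-S$, the reflection of $S$ in $z$. If $S>z$, the atom decays exponentially, and it later needs a proportionally long time to recover.

To make use of this delay we introduce a large parameter $N$, on which all sequences below may depend.

\begin{defn}
A sequence $y(n)$ \emph{settles at $y$ on} $(s,s')$ if, as $N\to\infty$, $y(n)\to y$ uniformly for $n/N$ in each compact subset of $(s,s')$. A positive sequence $x(n)$ has \emph{depth $u$ at time $s$} if $N^{-1}\log x(\lfloor sN\rfloor)\to-u$.
\end{defn}

\begin{lem}\label{lem:atom}
Fix $z\in(0,1/2)$ and $\kappa>0$. Let $x(n)>0$ and $S(n)\geq0$ satisfy \eqref{eq:atom} and $x(n)+S(n)\leq1-\kappa$. Suppose that $S(n)$ settles at $S$ on $(s,s')$, and that $x(n)$ has depth $u$ at time $s$. Put $\lambda=\log\frac{1-S}{1-z}$.
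\begin{enumerate}
\item[(a)] If $u-\lambda(r-s)>0$ for all $r\in(s,s')$, then $x(n)$ settles at $0$ on $(s,s')$, and it has depth $u-\lambda(s'-s)$ at time $s'$.
\item[(b)] If $u=0$ and $z>S$, then $x(n)$ settles at $2(z-S)$ on $(s,s')$, and it has depth $0$ at time $s'$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that the ratio $x(n+1)/x(n)$ always lies in $[\kappa,2]$.

(a) The logarithm of this ratio is at most $\log\frac{1-S(n)}{1-z}$, a bounded sequence which settles at $\lambda$. Hence
\[
N^{-1}\log x(\lfloor rN\rfloor)\leq-u+\lambda(r-s)+o(1)
\]
uniformly in $r\in[s,s']$, and $x(n)$ settles at $0$. By \eqref{eq:atom}, the logarithm of the ratio then settles at $\lambda$ as well. Summing it gives the depth at $s'$.

(b) Let $x^*=2(z-S)$ and $x_n^*=2(z-S(n))$. Fix $\eta\in(0,x^*/2)$ and a small $\theta>0$, and consider $n$ with $n/N\in[s+\theta,s'-\theta]$. For large $N$ we have $|x_n^*-x^*|\leq\eta$. The map which sends $x(n)$ to $x(n+1)$ is
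\[
x\mapsto x\Big(1+\frac{x_n^*-x}{2(1-z)}\Big).
\]
It is increasing on $[0,1-S(n)]$, an interval which contains $x(n)$ and the fixed point $x_n^*$. So $x(n+1)$ lies between $x(n)$ and $x_n^*$. Consequently the sequence can neither jump over the interval $[x^*-2\eta,x^*+2\eta]$ nor leave it. While it is outside, each step moves $\log x(n)$ in the direction of this interval by at least $\eta/3$.

Since $u=0$ and the ratios are bounded above and below, $|\log x(n)|\leq C\theta N$ at $n=\lceil(s+\theta)N\rceil$ for large $N$, where $C$ depends only on $\kappa$. The interval is therefore reached within $3C\theta N/\eta+O(1)$ further steps. Letting $\theta\to0$ and then $\eta\to0$ shows that $x(n)$ settles at $x^*$. The depth at $s'$ is $0$, again by the bounds on the ratios.
\end{proof}

\subsection{Choice of the atoms}

The orbit that we construct passes through stages $k=0,\dots,K$, of rapidly decreasing lengths. In each stage it is close to an atomic fixed point of $\Phi$. A stage ends when one particular small atom recovers. This shifts the reflections above it in such a way that every other atom starts to decay. The atoms removed in this way have no time to come back, apart from the one which ends the following stage.

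Fix $K\geq2$, and let
\[
h=2^{-K-2},\qquad J=\{\tfrac32\}\cup\{2,3,\dots,2^{K+1}-1\}.
\]
Write each $j\in J$ as an odd multiple of $2^{k(j)}$, so that $-1\leq k(j)\leq K$. We call the indices
\[
j_k=3\cdot2^{k-1},\qquad 0\leq k\leq K,
\]
\emph{triggers}. An index $j$ is \emph{active} in stage $k$ if $k<k(j)$, or if $j=j_i$ for some $i<k$.

For $\epsilon\geq0$, we define positions $z_j$ and \emph{levels} $S_j^k$, $0\leq k\leq K$, by induction on $j$. Let $z_{3/2}=h/2$ and $S_{3/2}^k=0$. If $j^+$ is the successor of $j$ in $J$, let
\[
S_{j^+}^k=\begin{cases}2z_j-S_j^k&\text{if $j$ is active in stage $k$},\\ S_j^k&\text{otherwise.}\end{cases}
\]
For the largest $j$, the same formula defines a final level $S_*^k$. For integer $j$, let
\begin{equation}\label{eq:pos}
z_j=S_j^{k(j)}-\epsilon_j,\qquad\text{where }\epsilon_j=\begin{cases}\epsilon^2&\text{if $j$ is a trigger},\\ \epsilon&\text{otherwise.}\end{cases}
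\end{equation}

\begin{lem}\label{lem:design}
For all sufficiently small $\epsilon$, the positions $z_j$ are increasing in $j$, lie in $(0,1/2)$, and satisfy $|z_j-(j-1)h|\leq h$. The levels lie in $[0,1/2)$, and $S_*^K<1/4$. Moreover,
\begin{equation}\label{eq:margin}
z_j-S_j^k\geq h/4\qquad\text{if $j$ is active in stage $k$, or if $j=j_k$.}
\end{equation}
\end{lem}

\begin{proof}
Let us compute the levels produced by the positions $z_j=(j-1)h$. If we write a level as $(\ell-1)h$, then $\ell$ starts at $1$, and an active index $j$ replaces $\ell$ by $2j-\ell$. The indices which are active in stage $k$ are $j_0,\dots,j_{k-1}$, followed by the multiples of $2^{k+1}$. The former take $\ell$ through the values $1,2,4,\dots,2^k$. The latter then take it through $3\cdot2^k,\,5\cdot2^k,\dots$. It follows that:
\begin{itemize}
\item an odd multiple $j$ of $2^k$ is reached with $\ell=j$;
\item an active index $j$ is reached with $\ell\leq j-1/2$;
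\item the trigger $j_k$ is reached with $\ell=2^k\leq j_k-1/2$;
\item we always have $\ell<2^{K+1}$, and the final value in stage $K$ is $\ell=2^K$.
\end{itemize}
By the first item, these positions satisfy \eqref{eq:pos} with $\epsilon=0$, so they are the ones given by the induction in that case. The other items give \eqref{eq:margin} with $h/2$ in place of $h/4$, levels smaller than $1/2$, and $S_*^K=1/4-h$. All positions and levels are continuous in $\epsilon$, and \eqref{eq:margin} makes the levels nondecreasing in $j$. The lemma follows.
\end{proof}

We now take $\epsilon>0$ small, and set
\[
\lambda_j^k=\log\frac{1-S_j^k}{1-z_j}\leq\log2 .
\]
By \eqref{eq:pos} and \eqref{eq:margin},
\begin{equation}\label{eq:rates}
-3\epsilon_j\leq\lambda_j^{k(j)}\leq-\epsilon_j\quad\text{for integer }j,
\qquad\quad
\lambda_{j_k}^k\geq h/5\quad\text{for }0\leq k\leq K .
\end{equation}
Note that $k(j_k)=k-1$. The lengths of the stages are defined by
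\[
D_0=1,\qquad D_k=D_{k-1}\,\frac{|\lambda_{j_k}^{k-1}|}{\lambda_{j_k}^k}\quad(1\leq k\leq K).
\]
By \eqref{eq:rates}, $0<D_k\leq15\epsilon^2h^{-1}D_{k-1}$. We can therefore fix $\epsilon$ so small that
\begin{equation}\label{eq:lengths}
D_{k+1}+\dots+D_K\leq\epsilon D_k\qquad\text{for all }k .
\end{equation}
Let $s_k=D_0+\dots+D_{k-1}$. From now on, stage $k$ is the time interval $(s_k,s_{k+1})$.

\subsection{Completion of the proof of Theorem \ref{thm:generic}}

Let $t_j\in(1/2,1)$ be the point with position $z_j$. Take any law which gives positive mass to $\infty$ and to each $t_j$ with $j$ an integer, and no mass to the rest of $(1/2,1]$. For large $N$, let $\mu^N$ be obtained from it by moving a mass $\exp(-N\lambda_{3/2}^0)$ from $\infty$ to $t_{3/2}$.

\begin{lem}\label{lem:orbit}
The sequence $\Phi^n\mu^N([0,1])$ settles at $S_*^k$ on stage $k$, for $0\leq k\leq K$.
\end{lem}

\begin{proof}
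Let $x_j(n)$ and $S_j(n)$ be the masses of $\{t_j\}$ and of $[0,t_j)$ under $\Phi^n\mu^N$. By \eqref{eq:easy} and the atom at $\infty$, their sum is bounded away from $1$, uniformly in $n$ and $N$, so Lemma \ref{lem:atom} is applicable.

We show by induction on $j$ that $S_j(n)$ settles at $S_j^k$ on stage $k$, for every $k$. For $j=3/2$ this is \eqref{eq:sub}, since the evolution on $[0,1/2]$ does not depend on $N$. Assume it for $j$. It suffices to prove that, on stage $k$, $x_j(n)$ settles at $2(z_j-S_j^k)$ if $j$ is active, and at $0$ otherwise. Indeed, this gives the claim for the successor of $j$, and it gives the lemma when $j$ is the largest index.

Suppose that $j$ is an integer. Its depth at time $0$ is $0$. In the stages $k<k(j)$ it is active, and part (b) of Lemma \ref{lem:atom} applies to each of them in turn, by \eqref{eq:margin}. In stage $k(j)$ the rate is negative, so part (a) applies, and the depth at the end of this stage is
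\[
u_j=|\lambda_j^{k(j)}|\,D_{k(j)} .
\]

If $j$ is not a trigger, then $u_j\geq\epsilon D_{k(j)}$. All rates are at most $\log2<1$, so by \eqref{eq:lengths} the depth stays positive throughout the remaining stages. Part (a) applies to each of them, as required.

If $j=j_k$ is a trigger, then its depth at the beginning of stage $k$ equals $\lambda_{j_k}^kD_k$. For $k\geq1$ this is the definition of $D_k$, and for $k=0$ it is the choice of the initial mass. Part (a) thus applies in stage $k$, and the depth at the end of that stage is exactly $0$. In all later stages $j_k$ is active, and part (b) applies.
\end{proof}

For $M\geq1$, consider the set
\[
U_M=\big\{\mu:\ \Phi^n\mu(\{\infty\})>3/4\text{ for some }n\geq M\big\}.
\]
The map $\Phi$ is weakly continuous, since $\gamma$ is continuous off the diagonal and $\tau$ has no atoms. As $\{\infty\}$ is both open and closed in $I$, the set $U_M$ is open.

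By Lemmas \ref{lem:design} and \ref{lem:orbit}, $\mu^N\in U_M$ for all large $N$. When $K$ is large, every point of $[1/2,1]$ is close to some $t_j$ with $j$ an integer. The masses of these points were arbitrary positive numbers, and the restriction to $[0,1/2]$ was arbitrary too. Hence every law on $I$ can be approximated by such $\mu^N$, and $U_M$ is dense. By Baire's theorem, $\bigcap_MU_M$ is a dense $G_\delta$ set. This proves the first assertion.

The laws which vanish on a given nonempty open subset of $I$ form a closed nowhere dense set. So do the laws having an atom of mass at least $1/m$ in $[0,1]$, for each $m$. Thus some $\mu\in\bigcap_MU_M$ has full support and no atom in $[0,1]$. By Theorem \ref{thm:szego}(ii), the only possible limit of $\mu_n$ is $\nu$, and this is excluded because $\nu(\{\infty\})=1/2$. \qed

\section{Proof of Theorem \ref{thm:GW}}\label{sec:GW}

We go through the steps of Section \ref{sec:conv} in order. By assumption $g\in C^3[0,1]$, both $g'$ and $g''$ are positive on $(0,1]$, and $g'(0)<1<g'(1)$. So $G_\infty$ is well defined, continuous and positive. The law $\nu$ with this tail has, on $[p,1]$, the bounded positive density
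\[
-G_\infty'(t)=\frac{g'(G_\infty(t))}{t\,g''(G_\infty(t))}.
\]
Formula \eqref{eq:Phi} becomes $\Phi\mu(dt)=-t\,d\big(g(G)\big)(t)$. By convexity, the density of $\Phi\mu$ with respect to $\mu$ on $[0,1]$ is at least $t\,g'(G(t))$, with equality away from the atoms. In particular $\Phi\nu=\nu$. The first bound in \eqref{eq:easy} is unchanged.

For Lemma \ref{lem:step} we may assume $\kappa\leq G_\infty(1)$. For $t\in[p,1]$, put
\[
R(t)=t\big(g(G(t))-g(G_\infty(t))\big)-\big(G(t)-G_\infty(t)\big).
\]
Since $t\,g'(G_\infty)=1$ and $g$ is strictly convex, $R$ is nonnegative, and it vanishes only where $G=G_\infty$. As before,
\[
\Phi\mu-\mu=\big(g(G)-g(G_\infty)\big)dt-dR\quad\text{on }(p,1],
\qquad\quad
(\Phi\mu-\mu)([0,p])\leq-R(p).
\]
The last inequality also gives $\mu_n([0,p])\to0$, which replaces \eqref{eq:sub}. Next, for fixed $t$, the function
\[
x\mapsto g(x)-g(G_\infty(t))+G_\infty'(t)\log\big(t\,g'(x)\big)
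\]
vanishes at $x=G_\infty(t)$, and its derivative there is $g'(G_\infty(t))-1/t=0$. Its second derivative is bounded for $x\in[\kappa,1]$, uniformly in $t$. Taylor's formula therefore provides $c,C>0$, depending only on $g$ and $\kappa$, such that on $[p,b]$
\[
R\geq c\,(G-G_\infty)^2,
\qquad
g(G)-g(G_\infty)\leq-G_\infty'\log\big(t\,g'(G)\big)+C\,(G-G_\infty)^2 .
\]
Take $a=(C+1)/c$, and $w(t)=\max(t,p)^{-a}$ on $[0,b]$. The same integration by parts now gives Lemma \ref{lem:step}, with $p$ in place of $1/2$ and $t\,g'(G)$ in place of $2tG$.

In Lemma \ref{lem:sum} we use $v_n(t)=\sum_{k<n}\log\big(t\,g'(G_k(t))\big)$. The proof is the same, with $p^{-a}$ for $2^a$ and $\delta/p$ for $2\delta$.

In Section \ref{sub:conv} we take $\varepsilon_n=\int_0^1|g(G_n)-g(G_\infty)|\,dt$. With $y_*=G_\infty(1)$, the bound \eqref{eq:y} becomes
\[
|y_{n+1}-\varphi(y_n)|\leq\varepsilon_n,\qquad\text{where }\varphi(y)=g(y)-g(y_*)+y_* .
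\]
The function $\varphi$ is continuous and increasing. Since $g'(y_*)=1$, we have $\varphi(y)\geq y$, with equality only at $y_*$. These are the properties which were used, so Theorem \ref{thm:szego} extends.

Finally, Lemma \ref{lem:finite} holds with the same proof, if the vertices of generation $n$ take the place of the leaves. The minimum in \eqref{eq:rec} is then over all edges which continue $e$, an empty minimum being $\infty$. Given $B_{r+1}$ and the clocks in $B_r$, the variables $X_e$ on the edges pointing out of $B_r$ are independent with law $\mu_{n-r-1}$, where $\mu$ is uniform on $[0,1]$. The argument of Section \ref{sub:end} gives the weak convergence. In particular,
\[
\mathbb{P}_n(Z_o>t)=g(G_{n-1}(t))\to g(G_\infty(t)),
\]
which completes the proof of Theorem \ref{thm:GW}. \qed

\end{document}
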